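\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\operatorname{F}}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}

\title[Expanders in groups of permutations]{Expanders in the Brin--Thompson groups and in other groups of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a finitely generated group contains a weakly embedded expander, then so does the Schreier graph of each of its faithful actions. It follows that there are no expanders in Brin's groups $sV$, in topological full groups of amenable groupoids, or in groups of piecewise linear homeomorphisms of compact manifolds.
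\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large scale geometry of Thompson-like groups, and more generally of groups which are given to us by a faithful action. The question is whether such a group can contain an expander. An expander $(X_n)$ is \emph{weakly embedded} in a graph $Y$ if there are uniformly Lipschitz maps $X_n\to Y$ whose largest fibres have size $o(|X_n|)$. If no expander is weakly embedded in $Y$, we call $Y$ \emph{expander-free}. For a finitely generated group these terms refer to a Cayley graph.

Weakly embedded expanders obstruct coarse embeddings into Hilbert space \cite{Mat,Gromov}, and they underlie the counterexamples to the Baum--Connes conjecture with coefficients in \cite{HLS}. Groups containing them were constructed by Gromov \cite{Gromov} and by Osajda \cite{Osajda}. The usual way to exclude expanders from a group is to embed it coarsely into Hilbert space, as was done for linear groups in \cite{GHW}. Arzhantseva and Tessera showed that extensions of two such groups are also expander-free \cite[Proposition 2]{AT1}, although they need not embed \cite{AT2}.

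Brin's groups $sV$ \cite{Brin} act on the product of $s$ Cantor sets. They are simple \cite{Brin2} and of type $\F_\infty$, by \cite{KMN} for $s=2,3$ and by \cite{FMWZ} in general. Thompson's group $V=1V$ acts properly on a Hilbert space \cite{Farley} and is therefore expander-free. This argument does not extend: Sauer and Schesler \cite{SS} have shown that $sV$ has Kazhdan's property (T) for large $s$. On the other hand, the \emph{orbits} of $sV$ are very simple, as a typical one lies in a product of $s$ trees. We show that this is enough, and that nothing else about the group is needed.

\medskip\noindent{\bf Main Theorem.} {\sl Let $G$ be a finitely generated group acting faithfully on a set $Y$. If the Schreier graph of $Y$ is expander-free, then $G$ is expander-free. More precisely, for every weak embedding $f_n:X_n\to G$ of an expander there are points $p_n\in Y$ such that the maps $x\mapsto p_nf_n(x)$ form a weak embedding into $Y$.}

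\medskip\noindent
The action need not be transitive, and there is no assumption on stabilisers. An arbitrary group is called expander-free if all its finitely generated subgroups are.

\medskip\noindent{\bf Corollary.} {\sl The following groups are expander-free:
\begin{itemize}
\item[i)] the groups $sV$, for all $s\geq1$;
\item[ii)] the twisted Brin--Thompson groups over an expander-free group;
\item[iii)] the topological full group of an amenable Hausdorff ample groupoid with compact unit space;
\item[iv)] the group of piecewise linear homeomorphisms of a compact PL manifold;
\item[v)] the group of bounded permutations of an expander-free graph of bounded degree;
\item[vi)] every finitely generated group with a faithful action of subexponential growth.
\end{itemize}}

\medskip\noindent
In particular, none of these groups contains the groups of Gromov and Osajda. The closest earlier statement we know of is that an infinite group with property (T) has no faithful action of subexponential growth; see Juschenko and de la Salle \cite[Theorem 4.1]{JS}, who trace it to a remark of Kazhdan and Gromov, and also \cite{LM}. Part vi) gives the same conclusion for groups containing an expander. Here, however, the expander is only a subgraph, so that no unitary representation of the group is available.

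The Main Theorem follows from a statement about a single finite graph, Theorem \ref{fibre}. Let $X$ be a graph with a spectral gap and $f:X\to G$ a Lipschitz map. Suppose that for each $p\in Y$ the point $pf(x)$ is constant on a definite proportion of $X$. We have to show that $f$ itself is constant on a definite proportion of $X$. The difficulty is that there are infinitely many $p$, each with its own set of exceptional vertices. We label the edges of $X$ by the increments of $f$, run the random walk on $X$, and establish the following:
\begin{enumerate}
\item Whether the walk starts in a given exceptional set can be decided from the next $T$ labels, with an error exponentially small in $T$. It can equally be decided from the previous $T$ labels.
\item For most dyadic $T$, the previous and the next $T$ labels share little information.
\item At a suitable scale, (1) and (2) force the union of boundedly many exceptional sets to be small.
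\item Boundedly many exceptional sets suffice to control all points of $Y$.
\end{enumerate}
The quantity in (2) is the finite-length excess entropy of information theory, see \cite{CF}, and its sublinear growth is classical. Our use of the spectral gap to concentrate Lipschitz maps is the standard one from \cite{Mat,Gromov}, and restricting to a large part of the expander on which one map is bounded is in the spirit of \cite[Proposition 2]{AT1}. The new step is to use (1) and (2) to bound a union of exceptional sets. This is done in Proposition \ref{union}, and the proof of the Main Theorem is completed in Section \ref{sec:main}. The last two sections contain the proof of the Corollary.

\section{Construction of the graphs and the random walk}

All groups act on the right. Graphs carry the path metric, which is infinite between different components, and $B(c,k)$ is the closed ball of radius $k$ about $c$. A map between graphs is $L$-Lipschitz if it sends adjacent vertices to vertices at distance at most $L$. A set of vertices is identified with the subgraph it induces.

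Let $X$ be a finite connected graph with degrees at most $D$, and let $\mu$ be the uniform probability measure on $X$. Put $P(x,y)=1/(2D)$ for adjacent $x,y$, and $P(x,x)=1-\deg(x)/(2D)$. All other entries are $0$. Then $P$ is a symmetric stochastic matrix with eigenvalues in $[0,1]$. For $0<\gamma\leq 1$ we say that $X$ has \emph{gap} $\gamma$ if the second largest eigenvalue is at most $1-\gamma$. In this case every map $\varphi$ from $X$ to a Hilbert space satisfies the Poincar\'e inequality
\begin{equation}\label{poincare}
\gamma\sum_{x,y}\mu(x)\mu(y)\|\varphi(x)-\varphi(y)\|^2\leq\sum_{x,y}\mu(x)P(x,y)\|\varphi(x)-\varphi(y)\|^2 .
\end{equation}
By \emph{the walk} on $X$ we mean the stationary Markov chain $(x_t)_{t\in\Z}$ with transition matrix $P$. The process $(x_{-t})_{t\in\Z}$ has the same law.

\begin{definition}
An \emph{expander} is a sequence $(X_n)$ of such graphs, with the same $D$ and the same gap $\gamma$, such that $|X_n|\to\infty$. For a map $u$ defined on $X$ put
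$$m(u)=\max_c\mu(u^{-1}(c)).$$
A \emph{weak embedding} of $(X_n)$ into a graph $Y$ is a sequence of $L$-Lipschitz maps $u_n:X_n\to Y$, for some fixed $L$, with $m(u_n)\to0$.
\end{definition}

By Cheeger's inequality this agrees with the definition in \cite{AT2}.

\begin{definition}
Let $G$ act on $Y$, and let $S$ be a finite symmetric generating set of $G$. The \emph{Schreier graph} has vertex set $Y$, with $p$ joined to $pa$ for all $a\in S$.
\end{definition}

\begin{remark}\label{inject}
Suppose that every component of $Y$ admits an injective $L$-Lipschitz map to an expander-free graph $Y'$, where $L$ and $Y'$ do not depend on the component. Then $Y$ is expander-free, because the graphs $X_n$ are connected. Hence being expander-free does not depend on the generating set, for Cayley graphs and for Schreier graphs, and it passes to subgroups.
\end{remark}

The following four consequences of the gap are all standard. In each of them $X$ has gap $\gamma$.

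\begin{lemma}\label{tail}
Let $u:X\to Y$ be $L$-Lipschitz and let $\mu(u^{-1}(c))\geq\alpha>0$. Then for all $k\geq1$
$$\mu\{x\mid u(x)\notin B(c,k)\}\leq\frac{L^2}{2\alpha\gamma k^2}.$$
\end{lemma}

\begin{proof}
Apply (\ref{poincare}) to $\varphi(x)=d(u(x),c)$. The right hand side is at most $L^2$, and the left hand side is at least $2\alpha\gamma k^2$ times the measure in question.
\end{proof}

\begin{lemma}\label{giant}
If $Z\subseteq X$ and $\mu(Z)\leq\gamma/8$, then $X\setminus Z$ has a component of measure greater than $1/2$.
\end{lemma}

\begin{proof}
Otherwise some union $A$ of components of $X\setminus Z$ satisfies $1/4\leq\mu(A)\leq1/2$. Every edge leaving $A$ ends in $Z$. Applying (\ref{poincare}) to the characteristic function of $A$ we get
$$\frac{3\gamma}{16}\leq\gamma\mu(A)(1-\mu(A))\leq\sum_{x\in A,\ y\in Z}\mu(x)P(x,y)\leq\mu(Z),$$
a contradiction.
\end{proof}

\begin{lemma}[{\cite[Theorem 1]{LP}}]\label{hoeffding}
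Let $A\subseteq X$, $\delta>0$ and $T\geq1$. The probability that the proportion of times $t\in\{1,\ldots,T\}$ with $x_t\in A$ differs from $\mu(A)$ by more than $\delta$ is at most $2\exp(-\gamma\delta^2T)$.
\end{lemma}

\begin{lemma}\label{kernel}
Let $Y$ be a graph. Suppose that for every $\epsilon>0$ there are an integer $N$ and unit vectors $(\xi_y)_{y\in Y}$ in a real Hilbert space such that
\begin{itemize}
\item[i)] $\|\xi_y-\xi_z\|\leq\epsilon$ whenever $y$ and $z$ are adjacent;
\item[ii)] for every $y$, at most $N$ vertices $z$ satisfy $\langle\xi_y,\xi_z\rangle\geq1/2$.
\end{itemize}
Then for all $L$-Lipschitz maps $u:X\to Y$, the number $m(u)$ is bounded below by a positive constant depending only on $Y$, $L$ and $\gamma$. In particular, $Y$ is expander-free.
\end{lemma}

\begin{proof}
Choose $\epsilon$ with $L^2\epsilon^2\leq\gamma/2$. By (\ref{poincare}) there is an $x$ for which the mean over $y$ of $\|\xi_{u(x)}-\xi_{u(y)}\|^2$ is at most $1/2$. Thus $\langle\xi_{u(x)},\xi_{u(y)}\rangle\geq1/2$ for at least half of all $y$, and so $m(u)\geq1/(2N)$.
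\end{proof}

\begin{remark}\label{hilbert}
Lemma \ref{kernel} applies to any connected graph of bounded degree with a coarse embedding $\varphi$ into Hilbert space: by Schoenberg's theorem we may take $\langle\xi_y,\xi_z\rangle=\exp(-t\|\varphi(y)-\varphi(z)\|^2)$ with $t>0$ small. This includes finite products of trees of bounded degree, and Cayley graphs of finitely generated linear groups \cite{GHW}.
\end{remark}

\section{The labels of the walk}\label{sec:labels}

In this section we fix a graph $X$ as above, a group $G$, a finite symmetric subset $S\subseteq G$ containing $1$, and a map $f:X\to G$ such that
$$\ell(x,y):=f(x)^{-1}f(y)\in S$$
whenever $x$ and $y$ are adjacent. The \emph{labels} of the walk are the elements $\ell_t=\ell(x_{t-1},x_t)$ of $S$. They form a stationary process. For $T\geq1$ we consider the \emph{past} and the \emph{future} of length $T$,
$$W_T^-=(\ell_{-T+1},\ldots,\ell_0),\qquad W_T^+=(\ell_1,\ldots,\ell_T).$$
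We write $H$ for Shannon entropy and $I$ for mutual information, see \cite[Chapter 2]{CT}. Logarithms are to base $2$. Put
$$J(T)=I(W_T^-;W_T^+)\geq0.$$

\begin{lemma}\label{summable}
We have $\sum_{j\geq0}J(2^j)/2^j\leq2\log|S|$.
\end{lemma}

\begin{proof}
Let $h(T)=H(W_T^+)$. By stationarity $J(T)=2h(T)-h(2T)$, so
$$\frac{J(2^j)}{2^j}=2\Big(\frac{h(2^j)}{2^j}-\frac{h(2^{j+1})}{2^{j+1}}\Big).$$
The partial sums telescope and are at most $2h(1)\leq2\log|S|$.
\end{proof}

\begin{definition}
Let $K\geq1$ and $\kappa>0$. A set $Z\subseteq X$ is \emph{$(K,\kappa)$-decodable} if for every $T\geq1$ there are a function of $W_T^-$ and a function of $W_T^+$, each of which differs from the indicator of the event $x_0\in Z$ with probability at most $Ke^{-\kappa T}$.
\end{definition}

Put $M_j=2^{2^j}$. Given $K$ and $\kappa$, fix an integer $b\geq0$, depending only on these two numbers, such that
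\begin{equation}\label{choiceb}
M_jK\exp(-\kappa2^{j+b})\leq2^{-j}\quad\text{for all }j\geq0.
\end{equation}
This is possible as $\log(2^jM_jK)\leq(2+\log K)2^j$. Let
$$e_j=2^{1-j}J(2^{j+b}).$$
The numbers $e_j$ depend on $X$ and $f$, but by Lemma \ref{summable}
\begin{equation}\label{budget}
\sum_{j\geq0}e_j\leq2^{b+2}\log|S|.
\end{equation}

The next result improves on the trivial bound for the measure of a union.

\begin{proposition}\label{union}
Let $0\leq i<l$ be integers and $N\leq M_l$. Let $Z_1,\ldots,Z_N$ be $(K,\kappa)$-decodable sets, each of measure at most $\epsilon$. Then
$$\mu(Z_1\cup\ldots\cup Z_N)\leq M_i\epsilon+2^{3-i}+\sum_{i<j\leq l}e_j.$$
\end{proposition}

\begin{proof}
Renumber the sets greedily, choosing at each step one which adds the largest measure to the union of those already chosen. Put
$$a_r=\mu\big(Z_r\setminus(Z_1\cup\ldots\cup Z_{r-1})\big),$$
and $a_r=0$ for $r>N$. Then $a_1\geq a_2\geq\ldots$ and $\sum a_r\leq1$, so $a_r\leq1/r$. The terms with $r\leq M_i$ contribute at most $M_i\epsilon$ to $\sum a_r$. Hence it suffices to show, for $j\geq1$, that
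$$\sigma_j:=\sum_{M_{j-1}<r\leq M_j}a_r\leq e_j+2^{3-j}.$$

Let $\iota$ be the least $r\leq\min(N,M_j)$ with $x_0\in Z_r$, and let $\iota=0$ if there is none. This random variable takes the value $r\geq1$ with probability $a_r$. Therefore
$$H(\iota)\geq\sum_{r\leq M_j}a_r\log(1/a_r)\geq\sum_{r\leq M_j}a_r\log r\geq2^{j-1}\sigma_j.$$

Now let $T=2^{j+b}$ and $W^\pm=W_T^\pm$. Decoding the at most $M_j$ sets involved, we can predict $\iota$ from $W^+$. By (\ref{choiceb}) the probability of error is at most $2^{-j}$. Fano's inequality gives
$$H(\iota\mid W^+)\leq1+2^{-j}\log M_j=2,$$
and likewise $H(\iota\mid W^-)\leq2$. Moreover
$$I(\iota;W^-)\leq I(W^+;W^-)+I(\iota;W^-\mid W^+)\leq J(T)+H(\iota\mid W^+).$$
Thus $H(\iota)=I(\iota;W^-)+H(\iota\mid W^-)\leq J(T)+4$. Comparing the two bounds for $H(\iota)$ we obtain $\sigma_j\leq2^{1-j}(J(T)+4)=e_j+2^{3-j}$.
\end{proof}

\section{Existence of a large fibre and proof of the main result}\label{sec:main}

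Our aim is the following result. Note that the constant does not depend on the group, on the set it acts on, or on the size of $X$.

\begin{theorem}\label{fibre}
For all $\alpha,\gamma\in(0,1]$ and every integer $d\geq1$ there is a $\beta>0$ with the following property. Let $S$ be a symmetric set of $d$ permutations of a set $Y$, with $1\in S$. Let $X$ have gap $\gamma$, and let $f:X\to\operatorname{Sym}(Y)$ satisfy $f(x)^{-1}f(y)\in S$ for all adjacent $x,y$. Suppose that for every $p\in Y$ there is a point $c(p)\in Y$ with
$$\mu\{x\mid pf(x)=c(p)\}\geq\alpha.$$
Then $m(f)\geq\beta$.
\end{theorem}

We keep these hypotheses until the theorem is proved, and use the notation of Section \ref{sec:labels}. We regard $Y$ as a graph by joining $p$ to $pa$ for $a\in S$. Then $x\mapsto pf(x)$ is $1$-Lipschitz for every $p$, and a ball of radius $k$ has at most $d^k$ points.

\subsection{Some general observations.}

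We shall need to count the ways in which $S$ can act on a ball.

\begin{definition}
A \emph{$k$-pattern} consists of a set $B$ with at most $d^k$ elements, a partial map $B\to B$ for each $a\in S$, and a distinguished subset of $B$. An isomorphism of patterns is a bijection preserving these data. The number of isomorphism classes of $k$-patterns is finite and depends only on $d$ and $k$. We denote it by $\nu(k)$.
\end{definition}

A ball $B$ of radius $k$ in $Y$ and a subset $Q\subseteq B$ determine a $k$-pattern $(B,Q)$. Here the partial map of $a$ sends $q$ to $qa$, and is defined when both points lie in $B$.

\begin{remark}\label{follow}
Let $y_0,\ldots,y_r$ be a path in $X$ and $q\in B$. The points $qf(y_0)^{-1}f(y_i)$ all lie in $B$ if and only if the composite of the partial maps of $\ell(y_0,y_1),\ldots,\ell(y_{r-1},y_r)$ is defined at $q$. In that case its value is $qf(y_0)^{-1}f(y_r)$.
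\end{remark}

For $p,c\in Y$ put
$$X_{p,c}=\{x\in X\mid pf(x)=c\}.$$
Each $f(x)$ is a bijection, so for fixed $c$ the non-empty sets $X_{p,c}$ partition $X$. Let $\delta=\alpha^2/20$.

\begin{lemma}\label{threshold}
For every $c\in Y$ there is a number $\theta_c\in[\alpha/2,\alpha]$ such that $|\mu(X_{p,c})-\theta_c|>\delta$ for all $p\in Y$.
\end{lemma}

\begin{proof}
Points $p$ with $\mu(X_{p,c})<\alpha/4$ impose no condition, as $\delta<\alpha/4$. There are at most $4/\alpha$ other points. Together they exclude a set of values of length at most $8\delta/\alpha<\alpha/2$.
\end{proof}

\subsection{Construction of the exceptional sets.}

\begin{definition}
For $c\in Y$ and $k\geq1$ put
$$Q_c=\{p\in Y\mid\mu(X_{p,c})>\theta_c\},\qquad Z_c^k=\{x\in X\mid Q_cf(x)\not\subseteq B(c,k)\}.$$
We call the sets $Z_c^k$ the \emph{exceptional sets} of radius $k$.
\end{definition}

Thus $Q_c$ consists of the points which are often sent to $c$, and $x$ is exceptional if $f(x)$ sends one of them far from $c$. We have $|Q_c|\leq2/\alpha$, and $p\in Q_{c(p)}$ for every $p$ by Lemma \ref{threshold}. Applying Lemma \ref{tail} to each point of $Q_c$ gives
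\begin{equation}\label{small}
\mu(Z_c^k)\leq\epsilon_k:=\frac{2}{\alpha^2\gamma k^2}.
\end{equation}

It is essential that the constants in the next lemma do not depend on $c$ or $k$.

\begin{lemma}\label{decode}
Every exceptional set is $(K,\kappa)$-decodable, where $K=18/\alpha$ and $\kappa=\gamma\delta^2$.
\end{lemma}

\begin{proof}
Fix $c$ and $T$. We show that the set $Q_cf(x_0)$ can be recovered from $W_T^+$. Let
$$\widehat Q=\{q\in Y\mid q\ell_1\cdots\ell_t=c\text{ for more than }\theta_cT\text{ values of }t\in\{1,\ldots,T\}\}.$$
This set is a function of $W_T^+$. If $q=pf(x_0)$, then $q\ell_1\cdots\ell_t=pf(x_t)$. So $pf(x_0)$ belongs to $\widehat Q$ if and only if the proportion of times at which $x_t\in X_{p,c}$ exceeds $\theta_c$.

Partition $X$ into blocks as follows. Each set $X_{p,c}$ of measure at least $\alpha/8$ is a block by itself. The remaining sets $X_{p,c}$ are gathered into blocks of measure less than $\alpha/4$, in such a way that all but at most one of these have measure at least $\alpha/8$. There are at most $8/\alpha+1\leq9/\alpha$ blocks. By Lemma \ref{hoeffding}, outside an event of probability at most $Ke^{-\kappa T}$, the proportion of time spent in each block is within $\delta$ of its measure.

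Assume that this is the case, and let $p\in Y$. If $X_{p,c}$ has measure at least $\alpha/8$, then Lemma \ref{threshold} shows that its proportion of time and its measure lie on the same side of $\theta_c$. Otherwise both are less than $\alpha/4+\delta<\theta_c$. Hence $\widehat Q=Q_cf(x_0)$, and $x_0\in Z_c^k$ if and only if $\widehat Q\not\subseteq B(c,k)$.

The reversed walk has the same law, and its first $T$ labels are $\ell_0^{-1},\ldots,\ell_{-T+1}^{-1}$. So the same argument applies to $W_T^-$.
\end{proof}

\subsection{Construction of the large component.}

Suppose that $\epsilon_k\leq\gamma/8$. By (\ref{small}) and Lemma \ref{giant}, each $X\setminus Z_c^k$ has a unique component of measure greater than $1/2$. We denote it by $\Omega_c^k$. We have no bound on the number of different exceptional sets, but we do have one for these components.

\begin{lemma}\label{count}
If $\epsilon_k\leq\gamma/8$, there are at most $2\nu(k)$ different sets among the $\Omega_c^k$, $c\in Y$.
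\end{lemma}

\begin{proof}
Let $N$ be their number, which is finite since $X$ is. Each has measure greater than $1/2$, so some vertex $x_*$ lies in more than $N/2$ of them.

Let $x_*\in\Omega_c^k$ and consider the $k$-pattern $(B(c,k),Q_cf(x_*))$. A vertex $x$ belongs to $\Omega_c^k$ if and only if there is a path from $x_*$ to $x$ avoiding $Z_c^k$. By Remark \ref{follow}, a path starting at $x_*$ avoids $Z_c^k$ if and only if the composite of the partial maps of its labels is defined on the whole distinguished subset. Therefore $\Omega_c^k$ is determined by the isomorphism class of the pattern, and $N/2<\nu(k)$.
\end{proof}

\begin{proposition}\label{component}
There are an integer $k\geq1$, bounded above in terms of $\alpha$, $\gamma$ and $d$, and a connected set $\Omega\subseteq X$ with $\mu(\Omega)>1/2$, such that
$$pf(x)\in B(c(p),k)\quad\text{for all }p\in Y\text{ and all }x\in\Omega.$$
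\end{proposition}

\begin{proof}
Take $K$ and $\kappa$ from Lemma \ref{decode}, and define $b$ and $e_j$ as in Section \ref{sec:labels}. Put $\eta=\gamma/24$ and fix an integer $r\geq1$ with $r\eta\geq2^{b+2}\log d$. Choose $j_0\geq0$ with $2^{3-j_0}\leq\eta$. For $i=1,\ldots,r$ choose in turn $k_i$ and $j_i>j_{i-1}$ such that
$$M_{j_{i-1}}\epsilon_{k_i}\leq\eta\qquad\text{and}\qquad M_{j_i}\geq2\nu(k_i).$$
All these choices can be made to depend only on $\alpha$, $\gamma$ and $d$. By (\ref{budget}) there is an $i$ with
$$\sum_{j_{i-1}<j\leq j_i}e_j\leq\eta.$$

Let $k=k_i$, so that $\epsilon_k\leq\gamma/8$. By Lemma \ref{count} there are points $c_1,\ldots,c_N$, with $N\leq M_{j_i}$, such that every $\Omega_c^k$ equals one of $\Omega_{c_1}^k,\ldots,\Omega_{c_N}^k$. Put $Z=Z_{c_1}^k\cup\ldots\cup Z_{c_N}^k$. Then (\ref{small}), Lemma \ref{decode} and Proposition \ref{union} give
$$\mu(Z)\leq M_{j_{i-1}}\epsilon_k+2^{3-j_{i-1}}+\eta\leq3\eta=\gamma/8.$$
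By Lemma \ref{giant}, $X\setminus Z$ has a component $\Omega$ with $\mu(\Omega)>1/2$.

For each $n\leq N$, the set $\Omega$ is connected, avoids $Z_{c_n}^k$ and has measure greater than $1/2$. Hence it lies in $\Omega_{c_n}^k$. It follows that $\Omega\subseteq\Omega_c^k$ for \emph{every} $c\in Y$. So $\Omega$ avoids all exceptional sets of radius $k$. As $p\in Q_{c(p)}$, the claim follows.
\end{proof}

\subsection{Proof of the main result.}

\begin{proof}[Proof of Theorem \ref{fibre}]
Let $k$ and $\Omega$ be as in Proposition \ref{component}. Fix $x_*\in\Omega$, and for $x\in\Omega$ put $g_x=f(x_*)^{-1}f(x)$. Every $q\in Y$ has the form $pf(x_*)$, and both $q$ and $qg_x=pf(x)$ lie in $B(c(p),k)$. Thus
$$qg_x\in B(q,2k)\quad\text{for all }q\in Y\text{ and }x\in\Omega.$$

Given $x\in\Omega$, choose a path in $\Omega$ from $x_*$ to $x$. By Remark \ref{follow}, the point $qg_x$ is computed by following the labels of this path inside the pattern $(B(q,2k),\{q\})$. Consequently any isomorphism from this pattern to $(B(q',2k),\{q'\})$ sends $qg_x$ to $q'g_x$.

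Choose one point $q$ for each isomorphism class of pattern which occurs. The permutation $g_x$ is then determined by its values at these points. There are at most $\nu(2k)$ of them, and at most $d^{2k}$ possible values at each. So $f$ takes at most $d^{2k\nu(2k)}$ values on $\Omega$, and
$$m(f)\geq\tfrac12\,d^{-2k\nu(2k)}.$$
Since $k$ is bounded in terms of $\alpha$, $\gamma$ and $d$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
As the action is faithful, we may regard $G$ as a subgroup of $\operatorname{Sym}(Y)$. Let $f_n:X_n\to G$ be a weak embedding by $L$-Lipschitz maps, and let $S$ be the ball of radius $L$ about $1$ in $G$. For $p\in Y$ the map $u_{n,p}(x)=pf_n(x)$ is $L$-Lipschitz. Put
$$\alpha_n=\inf_{p\in Y}m(u_{n,p}).$$
If $\alpha_n\geq\alpha>0$ for infinitely many $n$, then Theorem \ref{fibre} gives $m(f_n)\geq\beta$ for these $n$, a contradiction. Hence $\alpha_n\to0$, and it suffices to choose $p_n$ with $m(u_{n,p_n})\leq\alpha_n+1/n$.
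\end{proof}

\begin{remark}
We did not use the bound on the degrees of $X$, nor the fact that $\mu$ is uniform. Theorem \ref{fibre} holds, with the same proof, for any finite reversible Markov chain with gap $\gamma$ and its stationary measure.
\end{remark}

\begin{remark}
The converse of the Main Theorem is false, since a free group has faithful actions whose finite orbits form an expander. The same example shows that asking a Schreier graph to be expander-free is stronger than asking this of each orbit separately.
\end{remark}

\section{The groups $sV$}

Let $C=\{0,1\}^{\mathbb N}$. A \emph{brick} in $C^s$ is a set obtained by prescribing a finite prefix in each coordinate. An element of $sV$ is given by two partitions of $C^s$ into finitely many bricks and a bijection between them. It maps each brick to its partner by exchanging the prefixes \cite{Brin}.

Let $\T$ be the graph whose vertices are the sequences in $C$ which are not eventually periodic, with $w$ joined to $0w$ and to $1w$. Direct each edge towards the sequence obtained by deleting the first letter. Then exactly one edge leaves each vertex, so a cycle would be directed and would yield a periodic sequence. Therefore every component of $\T$ is a $3$-regular tree. Exchanging a prefix of length $i$ for one of length $j$ moves a vertex by a distance of at most $i+j$.

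\begin{theorem}\label{sV}
For every $s\geq1$ the group $sV$ is expander-free.
\end{theorem}

\begin{proof}
Let $Y\subseteq C^s$ be the set of points with all coordinates in $\T$. It is invariant and dense, so $sV$ acts faithfully on it. A finite generating set involves only finitely many prefixes. Hence every component of the Schreier graph maps injectively into a product of $s$ copies of the $3$-regular tree, with a Lipschitz constant independent of the component. By Remarks \ref{inject} and \ref{hilbert} the Schreier graph is expander-free, and the Main Theorem applies.
\end{proof}

Hume \cite{Hume} proved that a graph of bounded degree has sublinear separation profile unless it contains an expander as a subgraph. So we get the following.

\begin{corollary}
Every subgraph with $n$ vertices of a given Cayley graph of $sV$ can be cut into components with at most $n/2$ vertices by deleting $o(n)$ vertices.
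\end{corollary}

We now allow infinitely many coordinates. Let a group $\Gamma$ act faithfully on a countable set $\Lambda$. The \emph{twisted Brin--Thompson group} $\Lambda V_\Gamma$ of Belk and Zaremsky \cite{BZ} consists of the homeomorphisms of $C^\Lambda$ which have the following form on each piece of some finite partition into bricks: delete prefixes from finitely many coordinates, permute the coordinates by an element of $\Gamma$, and attach prefixes to finitely many coordinates. This group is simple and contains $\Gamma$. It is finitely generated if $\Gamma$ is finitely generated and has finitely many orbits on $\Lambda$ \cite{BZ}.

\begin{theorem}\label{twisted}
The group $\Lambda V_\Gamma$ is expander-free if and only if $\Gamma$ is.
\end{theorem}

\begin{proof}
One implication is Remark \ref{inject}. Suppose that $\Gamma$ is expander-free, and let $G$ be a finitely generated subgroup of $\Lambda V_\Gamma$. Let $Y\subseteq C^\Lambda$ be the set of points whose coordinates lie in pairwise different components of $\T$. This set is invariant. It is dense because $\T$ has uncountably many components. By the Main Theorem it suffices to prove that the Schreier graph of $G$ on $Y$ is expander-free.

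Suppose that $u_n:X_n\to Y$ is a weak embedding of an expander with gap $\gamma$. In what follows we omit the index $n$, and all constants are independent of it. Fix a point $y$ in the image of $u$. For each $x\in X$ there is a unique $\pi(x)\in\Gamma$ such that, for all $i\in\Lambda$, the coordinate
$$\tau_i(x):=u(x)_{i\pi(x)}$$
lies in the same component of $\T$ as $y_i$. The point $u(x)$ is determined by $\pi(x)$ and the $\tau_i(x)$. Since $G$ is finitely generated, there are a finite symmetric set $\Sigma\subseteq\Gamma$ containing $1$, a finite set $E\subseteq\Lambda$ and a constant $L$ such that, for adjacent $x,x'$,
\begin{itemize}
\item[i)] $\pi(x')\in\pi(x)\Sigma$;
\item[ii)] $d(\tau_i(x),\tau_i(x'))\leq L$ for all $i$;
\item[iii)] $\tau_i(x)=\tau_i(x')$ unless $i\pi(x)\in E$.
\end{itemize}

By i), $\pi$ is a $1$-Lipschitz map to the expander-free group $\langle\Sigma\rangle$. After passing to a subsequence, $m(\pi)$ is therefore bounded away from $0$. By Lemmas \ref{tail} and \ref{giant} there are a constant $k$, an element $g\in\Gamma$ and a connected set $\Omega\subseteq X$ with $\mu(\Omega)>1/2$ and $\pi(\Omega)\subseteq g\Sigma^k$. By iii), the map $\tau_i$ is constant on $\Omega$ unless $i$ belongs to $E'=E\Sigma^kg^{-1}$, a set of bounded size.

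For $i\in E'$, the map $\tau_i$ is an $L$-Lipschitz map from $X$ to a $3$-regular tree. By Lemmas \ref{kernel} and \ref{tail}, it takes its values in a ball of bounded radius outside a set of measure at most $1/(4|E'|)$. Remove these sets from $\Omega$. On what remains, which has measure at least $1/4$, the map $u$ takes boundedly many values. This contradicts $m(u_n)\to0$.
\end{proof}

\begin{corollary}
Every finitely generated expander-free group embeds in a finitely generated simple expander-free group. In particular, there is a finitely generated simple group which is expander-free and does not embed coarsely into Hilbert space.
\end{corollary}

\begin{proof}
Apply Theorem \ref{twisted} to the action of $\Gamma$ on itself. For the second statement take for $\Gamma$ the finitely generated group of \cite[Theorem 3]{AT2}, which is expander-free and does not embed coarsely into Hilbert space.
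\end{proof}

\section{Other groups of piecewise transformations}

Parts i) and ii) of the Corollary in the introduction are Theorems \ref{sV} and \ref{twisted}. We now prove the remaining parts.

Let $\G$ be a Hausdorff \'etale groupoid with compact, totally disconnected unit space, and with source and range maps $\mathsf s$ and $\mathsf r$. Its \emph{topological full group} consists of the compact open subsets of $\G$ on which both $\mathsf s$ and $\mathsf r$ are bijections onto the unit space. Following \cite[Section 5.6]{BO}, $\G$ is \emph{amenable} if for every compact $A\subseteq\G$ and every $\epsilon>0$ there is a compactly supported function $\phi\geq0$ on $\G$, with sum $1$ on each fibre of $\mathsf s$, such that
$$\sum_{\mathsf s(h)=\mathsf r(a)}|\phi(h)-\phi(ha)|\leq\epsilon^2\quad\text{for all }a\in A.$$

\begin{theorem}
If $\G$ is amenable, its topological full group is expander-free.
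\end{theorem}

\begin{proof}
A finitely generated subgroup acts faithfully on the set $\G$ by right multiplication. Let $A$ be the union of a finite symmetric set of generators, and choose $\phi$ for $A$ and $\epsilon$. For $y\in\G$ define a unit vector in $\ell^2(\G)$ by
$$\xi_y(z)=\phi(z^{-1}y)^{1/2}\quad\text{if }\mathsf r(z)=\mathsf r(y),$$
and $\xi_y(z)=0$ otherwise. Then $\|\xi_y-\xi_{ya}\|\leq\epsilon$ whenever $a\in A$ and $ya$ is defined. The support of $\phi$ is covered by finitely many bisections, say by $N$. If $\langle\xi_y,\xi_{y'}\rangle\neq0$, then $y'=yh^{-1}h'$ with $h$ and $h'$ in this support, which leaves at most $N^2$ possibilities for $y'$. Now apply Lemma \ref{kernel} and the Main Theorem.
\end{proof}

\begin{theorem}
The group of piecewise linear homeomorphisms of a compact PL manifold $M$ is expander-free.
\end{theorem}

\begin{proof}
We may assume that $n=\dim M\geq1$. Triangulate $M$, and identify the interiors of the $n$-simplices affinely with disjoint open subsets of $\R^n$. Let $G$ be generated by a finite symmetric set of PL homeomorphisms. There is a dense open subset $U$ of the union of these interiors on which each generator is locally given by one of finitely many affine bijections of $\R^n$. These bijections generate a finitely generated linear group $A$.

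Let $Y$ be the set of points of $M$ whose $G$-orbit lies in $U$ and consists of points with trivial stabiliser in $A$. The fixed set of a non-trivial affine map is closed and nowhere dense, and $G$ and $A$ are countable. By Baire's theorem $Y$ is dense, so $G$ acts faithfully on it. For $y\in Y$ the orbit $yG$ lies in $yA$, and $ya\mapsto a$ defines an injective $1$-Lipschitz map from $yG$ to the Cayley graph of $A$. By Remarks \ref{inject} and \ref{hilbert} the Schreier graph of $Y$ is expander-free, and the Main Theorem applies.
\end{proof}

A permutation of a graph is \emph{bounded} if it moves all vertices by a uniformly bounded distance. The group of these permutations is also called the wobbling group \cite{JS}. An action has \emph{subexponential growth} if $\sup_y|B(y,k)|$, computed in the Schreier graph, grows subexponentially in $k$.

\begin{theorem}
The group of bounded permutations of an expander-free graph of bounded degree is expander-free. So is every finitely generated group with a faithful action of subexponential growth.
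\end{theorem}

\begin{proof}
For a finitely generated group of bounded permutations of $Y$, the identity is a Lipschitz map from the Schreier graph to $Y$. So the first statement follows from Remark \ref{inject} and the Main Theorem.

For the second, let $t>0$ and let $\xi_y$ be the function $w\mapsto e^{-td(y,w)}$ divided by its $\ell^2$-norm. That norm is at least $1$, and it is finite by the growth assumption. For adjacent $y,z$ we have $\xi_z\geq e^{-2t}\xi_y$ pointwise, so $\langle\xi_y,\xi_z\rangle\geq e^{-2t}$. For arbitrary $y,z$,
$$\langle\xi_y,\xi_z\rangle\leq e^{-td(y,z)/2}\sum_we^{-td(y,w)/2},$$
and the last sum is bounded independently of $y$. Taking $t$ small, we see that Lemma \ref{kernel} applies to the Schreier graph. The Main Theorem completes the proof.
\end{proof}

\begin{remark}
The gap of $X$ is used at every scale in Lemma \ref{decode}. For this reason the method gives neither a coarse embedding into Hilbert space nor property A for any of the groups above. In particular, it does not decide whether Thompson's groups $F$ and $V$ are exact.
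\end{remark}

\end{document}
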